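# A short proof of the criterion for singular traceability

Claude

*Autonomous unpublished manuscript*

**Abstract:** Albeverio, Guido, Ponosov and Scarlatti proved that some singular trace is finite and non-zero on a positive compact operator $T$ exactly when $T$ is generalized eccentric. We give a short self-contained proof, which treats summable and non-summable operators together. Necessity comes from one inequality between diagonal operators. For sufficiency we set $\tau(XTY)=\varphi(YX)$, with $\varphi$ an explicit state on $B(H)$. A single rank estimate shows that $\tau$ is both well defined and positive.

## Section 1. Introduction

The first singular traces on $B(H)$, that is, traces which vanish on the operators of finite rank, were found by Dixmier [D2]. Given a positive compact operator $T$, two questions arise:

$(i)$ When is some singular trace finite and non-zero on $T$?

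$(ii)$ How can such a trace be written down?

Varga [V] answered them for $T$ outside the trace class. Albeverio, Guido, Ponosov and Scarlatti [AGPS, Theorem 2.10] settled the general case: such a trace exists if and only if $T$ is generalized eccentric (Definition 2.3 below). The purpose of this note is to simplify the proof of their theorem.

In [AGPS], necessity is quoted from [V] outside the trace class, and is proved inside it by a separate averaging and dilation argument. For sufficiency, the trace of $A$ is defined through the partial sums of the eigenvalues of $A$, so that additivity has to be proved. This takes two inequalities of Ky Fan type, a description of the principal ideal by singular values, and a strengthened form of the eccentricity condition. Guido and Isola [GI1], [GI2] extended the criterion to semifinite factors, and Wodzicki [W] studied renormalization constructions of traces on general ideals.

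Two later general theories also bear on the problem. The commutator theorem of Dykema, Figiel, Weiss and Wodzicki [DFWW] (see also [KW]) decides which ideals carry linear traces, but does not by itself make them positive. Pietsch's correspondence ([P1], [LSZ, Chapter 4]) uses dyadic finite rank representations to match traces with shift-invariant functionals. On that route one first establishes the correspondence, and then has to produce a suitable positive invariant functional. For classes of principal ideals see also [P2], as discussed in [LU], and the Hahn–Banach construction of Usachev [U].

The proof below uses none of these results. We define the trace by
$$\tau\Big(\sum_i X_iTY_i\Big)=\varphi\Big(\sum_i Y_iX_i\Big),$$
where $\varphi$ is a state built from $T$ alone. Linearity and the trace property can be read off the formula. Consistency and positivity follow together from the bound $|\operatorname{tr}F|\le \operatorname{rank}(F)\,\|F\|$. No singular value inequality and no invariant mean is needed.

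Several ingredients have earlier sources.

- The reformulation of eccentricity in Lemma 2.4 is known, see [GI2].
- Defining traces through finite rank approximants, with errors bounded by rank times norm, is Pietsch's idea. His is the earlier work closest to our construction.
- The necessity proof is a version of the dyadic telescoping which underlies [DFWW] and [P1]. A similar identity with two isometries appears in [NPS, Theorems A and B].
- Functionals $Z\mapsto\tau(TZ)$ are familiar in noncommutative integration [C], where they are derived from a trace already at hand.

What we believe to be new is to start from the state, and to obtain the existence and the positivity of the trace from it in one step.

Section 2 contains the whole proof. Section 3, which is not needed for the theorem, shows that our formula also yields the generalized Varga traces of [AGPS].

## Section 2. Singular traces and the eccentricity condition

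Let $H$ be a separable infinite dimensional complex Hilbert space. We write $\operatorname{tr}$ for the usual trace and $L^1(H)$ for the trace class. The two-sided ideal $\mathcal I(T)$ generated by $T$ consists of the finite sums $\sum_i X_iTY_i$ with $X_i,Y_i\in B(H)$.

**2.1 Definition.** A *trace* is an additive, positively homogeneous map $\tau:B(H)^+\to[0,+\infty]$ such that $\tau(W^*W)=\tau(WW^*)$ for all $W\in B(H)$. It is *singular* if it vanishes on the positive operators of finite rank.

A trace extends to a positive linear functional on the span of the positive operators on which it is finite. We include the proof of the standard converse (cf. [D1]).

**2.2 Lemma.** *Let $\tau$ be a positive linear functional on a two-sided ideal $\mathcal I$, with $\tau(WA)=\tau(AW)$ for $A\in\mathcal I$, $W\in B(H)$. Setting $\tau=+\infty$ on $B(H)^+\setminus\mathcal I$ gives a trace.*

*Proof.* If $0\le A\le B$, then $A^{1/2}=KB^{1/2}$ for a contraction $K$, so $A=KBK^*$. Hence a sum of two positive operators lies in $\mathcal I$ exactly when both do, and additivity follows.

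If $W=U|W|$ is the polar decomposition, then $WW^*=U(W^*W)U^*$ and $W^*W=U^*(WW^*)U$. So both or neither of $W^*W$, $WW^*$ lie in $\mathcal I$. In the first case $\tau(WW^*)=\tau(U^*UW^*W)=\tau(W^*W)$. $\square$

**2.3 Definition** ([AGPS]). Let $T$ be compact, and let $\mu_1\ge\mu_2\ge\dots$ be its singular values. Put
$$S_n=S_n(T)=\begin{cases}\ \ \sum_{j\le n}\mu_j, & T\notin L^1(H),\\[2pt] -\sum_{j>n}\mu_j, & T\in L^1(H).\end{cases}$$
The operator $T$ is *generalized eccentric* if $1$ is a limit point of $\{S_{2n}/S_n\}$.

If $T$ has finite rank, these quotients are eventually undefined and $T$ does not count as generalized eccentric. Every singular trace then vanishes on $|T|$, so there is nothing to prove. Moreover, only $|T|$ enters the problem.

We therefore assume from now on that $T$ is **positive and of infinite rank**. We fix an orthonormal sequence $\{e_n\}_{n\ge1}$ spanning $(\ker T)^\perp$, with $Te_n=\mu_ne_n$. The numbers $S_n$, $n\geq1$, are non-zero and all have the same sign. In both cases of the definition, $S_n-S_m=\mu_{m+1}+\dots+\mu_n$ for $m<n$. We set
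$$\varepsilon_n=\frac{n\mu_n}{|S_n|}>0 .$$

**2.4 Lemma.** *$T$ is generalized eccentric if and only if $\liminf_n\varepsilon_n=0$.*

*Proof.* From $n\mu_{2n}\le S_{2n}-S_n\le n\mu_n$ we get
$$\Big|\frac{S_{2n}}{S_n}-1\Big|\le\varepsilon_n\qquad\text{and}\qquad \varepsilon_{2n}\le2\,\Big|1-\frac{S_n}{S_{2n}}\Big|.\qquad\square$$

We come to the theorem of [AGPS].

**2.5 Theorem.** *For a compact operator $T$ the following are equivalent:*

$(a)$ *Some singular trace $\tau$ satisfies $0<\tau(|T|)<+\infty$.*

$(b)$ *$T$ is generalized eccentric.*

*Proof.* $(a)\Rightarrow(b)$. Suppose that $(b)$ fails. By Lemma 2.4 there is a constant $C$ with $|S_n|\le Cn\mu_n$ for all $n\ge1$. Let $\tau$ be a singular trace with $\tau(T)<+\infty$. We show that $\tau(T)=0$.

Define operators $D,V_0,V_1$, all zero on $\ker T$, by
$$De_n=2^{-k}S_n\,e_n\quad(2^k\le n<2^{k+1}),\qquad V_0e_n=e_{2n},\qquad V_1e_n=e_{2n+1}.$$
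Then $D=\pm|D|$ and $|D|\le 2CT$, so $\tau(|D|)$ is finite. Taking $W=V_j|D|^{1/2}$ in Definition 2.1 gives $\tau(V_j|D|V_j^*)=\tau(|D|)$. Hence the diagonal operator
$$B=2D-V_0DV_0^*-V_1DV_1^*$$
satisfies $\tau(B)=0$. For $k\ge1$ and $2^k\le n<2^{k+1}$, its eigenvalue at $e_n$ is
$$2^{1-k}\big(S_n-S_{\lfloor n/2\rfloor}\big)\ \ge\ 2^{1-k}\,\frac n2\,\mu_n\ \ge\ \mu_n .$$
Thus $T\le B+F$, where $F$ is a positive multiple of the projection onto $\mathbb Ce_1$. Since $\tau$ is singular, $\tau(T)\le\tau(B)+\tau(F)=0$.

$(b)\Rightarrow(a)$ follows from Lemmas 2.2 and 2.4 and from Theorem 2.6 below. $\square$

To construct the trace, let $P_n$ be the projection onto the span of $e_1,\dots,e_n$. Put $\theta=1$ if $T\in L^1(H)$ and $\theta=0$ otherwise, and let
$$R_n=TP_n-\theta T,\qquad \varphi_n(Z)=\frac{\operatorname{tr}(R_nZ)}{S_n},\quad Z\in B(H).$$
In both cases $R_n/S_n$ is a positive operator of trace one, so $\varphi_n$ is a state on $B(H)$.

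**2.6 Theorem.** *Let $\{n_k\}$ be an increasing sequence with $\varepsilon_{n_k}\to0$. Let $\omega$ be a state on $\ell^\infty(\mathbb N)$ which vanishes on $c_0$, for instance the limit along a free ultrafilter, and put $\varphi(Z)=\omega(\{\varphi_{n_k}(Z)\})$. Then*
$$\tau\Big(\sum_{i=1}^rX_iTY_i\Big)=\varphi\Big(\sum_{i=1}^rY_iX_i\Big)\tag{2.1}$$
*is a well defined positive linear functional on $\mathcal I(T)$. It vanishes on the finite rank operators, $\tau(T)=1$, and $\tau(WA)=\tau(AW)$ for $A\in\mathcal I(T)$, $W\in B(H)$.*

*Proof.* Let $A=\sum_{i=1}^rX_iTY_i$ and $Z=\sum_{i=1}^rY_iX_i$. We claim that
$$A\ge0\quad\Longrightarrow\quad\varphi(Z)\ge0.\tag{2.2}$$
Put $A_n=\sum_iX_iTP_nY_i$ and $M=\sum_i\|X_i\|\,\|Y_i\|$. Then
$$\operatorname{rank}A_n\le rn,\qquad\|A_n-A\|\le M\mu_n.\tag{2.3}$$
Let $Q_n$ be the orthogonal projection onto the range of $A_n$. By cyclicity of $\operatorname{tr}$, and since $A_n=Q_nA_n$,
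$$S_n\,\varphi_n(Z)=\operatorname{tr}(A_n-\theta A)=\operatorname{tr}\big((Q_n-\theta)A\big)+\operatorname{tr}\big(Q_n(A_n-A)\big).\tag{2.4}$$
Let $A\ge0$. The first term on the right is $\operatorname{tr}(Q_nA)\ge0$ if $\theta=0$, and $-\operatorname{tr}((1-Q_n)A)\le0$ if $\theta=1$. In both cases its quotient by $S_n$ is non-negative. By (2.3), the second term has modulus at most $rn\cdot M\mu_n$. So $\varphi_n(Z)$ lies within $rM\varepsilon_n$ of $[0,+\infty)$. As $\varepsilon_{n_k}\to0$, this proves (2.2).

If $A=0$, we apply (2.2) to the given sum and to its negative, and obtain $\varphi(Z)=0$. Hence (2.1) does not depend on the representation of $A$. It is then linear, and it is positive by (2.2).

Both $\tau(WA)$ and $\tau(AW)$ equal $\varphi(\sum_iY_iWX_i)$, and $\tau(T)=\varphi(1)=1$.

Finally, every rank one operator has the form $XTP_1Y$, and $\tau(XTP_1Y)=\varphi(P_1YX)$. This is zero, because
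$$\varphi_n(P_1YX)=\frac{(1-\theta)\,\mu_1\operatorname{tr}(P_1YX)}{S_n},$$
and either $\theta=1$ or $S_n\to+\infty$. $\square$

The proof of Theorem 2.5 is now complete.

**2.7 Remark.** It matters that $P_n$ is inserted next to $T$, inside each product $X_iTY_i$. The more obvious quotients $\operatorname{tr}(P_nA)/S_n$ do not give a trace. For $\mu_n=1/n$ and $Ve_n=e_{n^2}$, they equal $1$ at $A=T$ but tend to $1/2$ at $A=VTV^*$.

## Section 3. Generalized Varga traces

The construction in [AGPS] starts from an increasing sequence $\{p_k\}$ such that
$$S_{kp_k}/S_{p_k}\to1.\tag{3.1}$$
Since $|S_{kp}/S_p-1|\le(k-1)\varepsilon_p$, every generalized eccentric operator admits one: take $\varepsilon_{p_k}\le k^{-2}$. The next proposition contains the converse. It also identifies the traces of [AGPS, Theorem 2.11] as instances of (2.1), and so reproves that theorem.

**3.1 Proposition.** *Assume (3.1) and let $n_k=kp_k$. Then $\varepsilon_{n_k}\to0$, and the functional (2.1) satisfies*
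$$\tau(A)=\omega\Big(\Big\{\frac{S_{n_k}(A)}{S_{n_k}(T)}\Big\}\Big),\qquad 0\le A\in\mathcal I(T).$$

*Proof.* Fix $r\ge1$ and write $n=n_k$, $p=p_k$, $m=\lfloor n/r\rfloor$. As $k\to\infty$ we have $(m-p)/n\to1/r$. For large $k$, by (3.1),
$$(m-p)\mu_m\le S_m-S_p\le S_n-S_p=o(|S_n|).$$
Hence $n\mu_m=o(|S_n|)$. The case $r=1$ is the first assertion.

Now let $A=\sum_{i=1}^rX_iTY_i\ge0$, and keep the notation of the proof of Theorem 2.6. Let $F_n$ be the part of the spectral decomposition of $A$ which carries its $n$ largest eigenvalues. It is a best approximation of $A$ in norm by operators of rank at most $n$. Since $\operatorname{rank}A_m\le n$, we get $\|A-F_n\|\le\|A-A_m\|\le M\mu_m$.

So $F_n-A_n$ has rank at most $(r+1)n$ and norm at most $2M\mu_m$, and its trace is $o(|S_n|)$. By the first equality in (2.4),
$$\frac{\operatorname{tr}(F_n-\theta A)}{S_n}-\varphi_n(Z)\longrightarrow0\qquad(k\to\infty).$$
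The numerator equals $S_n(A)$, except when $A\in L^1(H)$ and $T\notin L^1(H)$. In that case the two differ by the constant $\operatorname{tr}A$, while $S_n\to+\infty$. Applying $\omega$ gives the result. $\square$

## References

[AGPS] Albeverio, S., Guido, D., Ponosov, A., Scarlatti, S.: *Singular traces and compact operators. I*, arXiv preprint (August 1993), whose numbering we follow. Journal version: J. Funct. Anal. **137** (1996), 281–302.

[C] Connes, A.: *Noncommutative Geometry*, Academic Press (1994).

[D1] Dixmier, J.: *Von Neumann Algebras*, North-Holland (1981).

[D2] Dixmier, J.: *Existence de traces non normales*, C. R. Acad. Sci. Paris **262** (1966), A1107–A1108.

[DFWW] Dykema, K., Figiel, T., Weiss, G., Wodzicki, M.: *Commutator structure of operator ideals*, Adv. Math. **185** (2004), 1–79.

[GI1] Guido, D., Isola, T.: *Singular traces on semifinite von Neumann algebras*, J. Funct. Anal. **134** (1995), 451–485.

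[GI2] Guido, D., Isola, T.: *On the domain of singular traces*, arXiv:math/0203029 (2002).

[KW] Kaftal, V., Weiss, G.: *Traces on operator ideals and arithmetic means*, J. Operator Theory **63** (2010), 3–46.

[LSZ] Lord, S., Sukochev, F., Zanin, D.: *Singular Traces, Vol. 1: Theory*, 2nd ed., De Gruyter (2021).

[LU] Levitina, G., Usachev, A.: *Symmetric functionals on simply generated symmetric spaces*, arXiv:2404.13870 (2024).

[NPS] Núñez-Alarcón, D., Pellegrino, D., Serrano-Rodríguez, D. M.: *Spectral traces and tracelessness on Banach space operator ideals*, arXiv:2612.00470 (2026).

[P1] Pietsch, A.: *A new approach to operator ideals on Hilbert space and their traces*, Integral Equations Operator Theory **89** (2017).

[P2] Pietsch, A.: *The existence of singular traces on simply generated operator ideals*, Integral Equations Operator Theory **92** (2020).

[U] Usachev, A.: *A direct approach to positive normalised traces on simply generated ideals*, Studia Math. **258** (2021), 71–85.

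[V] Varga, J. V.: *Traces on irregular ideals*, Proc. Amer. Math. Soc. **107** (1989), 715–723.

[W] Wodzicki, M.: *Vestigia investiganda*, Mosc. Math. J. **2** (2002), 769–798.
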